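# Beating the cubic law for CP violation in EPR-like neutrino oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract.** At small oscillation phase $\epsilon$, the CP asymmetry of three neutrinos is of order $\epsilon^3$. We ask how many events are needed to find its sign when the recoil of each decay is detected along with the neutrino and the apparatus conserves lepton flavour. If up to $k$ events can be measured jointly, the number is of order $\epsilon^{-2}+\epsilon^{-4}/k$; we prove matching upper and lower bounds. All event-by-event experiments, tagged and EPR-like ones included, thus need of order $\epsilon^{-4}$ events. An explicit exchange measurement on the recoils, combined with ordinary neutrino flavour counters, needs only of order $\epsilon^{-2}$. This makes the required exposure independent of the baseline at small phase. For large $k$ the measurement attains the quantum Cramér–Rao bound, which we find in closed form for every baseline and matter profile. The scheme is a thought experiment.

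---

With three massive neutrinos the lepton mixing matrix can violate CP, by an amount measured by the Jarlskog invariant $J$ [1]. The mass splittings and mixing angles are now well known, but $J$ is not [2]. Its modulus can in principle be inferred from CP-even rates. Its sign distinguishes the mixing matrix from its complex conjugate and requires a CP-odd observable. Finding that sign is what we mean here by observing CP violation directly.

Accelerator experiments use long baselines for this purpose. Let $L$ be the length of the neutrino path, $E$ the neutrino energy, and
$$\epsilon=(m_{\max}^2-m_{\min}^2)L/2E$$
the largest oscillation phase. For small $\epsilon$ the appearance probabilities are of order $\epsilon^2$, while their CP-odd parts are of order $\epsilon^3$ (see, e.g., [3]). Counting therefore needs of order $\epsilon^{-4}$ events, and the larger flux near the source does not make up for this. Tagged beams [4] and tests based on the baseline dependence [5] reduce systematic errors or model dependence, but they also count events one at a time. Recent work has shown that flavour counting extracts only part of the quantum Fisher information on the CP phase [6]. That benchmark, however, allows measurements which do not conserve lepton flavour.

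Coincidence experiments offer another route. Dolgov, Morozov, Okun and Schepkin [7] described the EPR-like correlations between the muon and the neutrino in pion decay. Samal [8] proposed using them to study CP violation on short length scales, free of matter effects. Floerchinger and Schwindt [9] suggested finding the mixing matrix from the flavour entanglement of a charged lepton and a neutrino, assuming that the flavour of the lepton can be rotated at will. The closest information-theoretic work is that of Liu et al. [10] on closure phases in astronomical interferometry, which are rephasing invariants like $J$. They show that joint measurements on three photons gain a constant factor with three telescopes, and more with large arrays.

Here we determine how much EPR-like correlations can achieve without any flavour-violating operation. Let $N_k$ be the number of events needed to find the sign of $J$ when at most $k$ events are measured together. Our main result is
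$$N_k\asymp\frac1{\epsilon^2}+\frac1{k\,\epsilon^4},\tag{1}$$
where $\asymp$ means that the ratio of the two sides lies between positive constants, for small $\epsilon$ and all $k$. We first set up the framework and recall the direct measure of CP violation. We then prove the lower bound, construct an observable that meets it, and show that its variance for large $k$ is the smallest that quantum mechanics allows. Finally we compare it with baseline experiments.

Let $H=U\,{\rm diag}(m_j^2/2E)\,U^\dagger$. The flavour amplitudes obey
$$i\frac{dS}{dx}=\big[H+{\rm diag}(V(x),0,0)\big]S,\qquad S(0)=1,\tag{2}$$
where $V(x)$ is an arbitrary matter potential. We write $S$ for $S(L)$ and $P_{\alpha\beta}=P(\nu_\alpha\to\nu_\beta)=|S_{\beta\alpha}|^2$. We subtract a multiple of the identity from $H$ so that $L\|H\|=\epsilon/2$. The oscillation phase depends only on the flight from the decay point [7]. Thus $L$ is the time $t_{\nu i}$ of Refs. [7, 8], and not the distance between the two detectors.

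By the recoil we mean everything emitted with the neutrino. A decay produces the state $\Psi_0=\sum_\alpha\sqrt{w_\alpha}\,|\alpha\rangle|\nu_\alpha\rangle$, where $|\alpha\rangle$ is a recoil containing the antilepton $\ell_\alpha^+$ and $\sum_\alpha w_\alpha=1$. At the detector the state is
$$\Psi=\sum_{\alpha,\beta}\sqrt{w_\alpha}\,S_{\beta\alpha}\,|\alpha\rangle|\nu_\beta\rangle .\tag{3}$$
The decay $\pi\to\mu\nu$ has $w_\mu=1$. The decay $K\to\pi\ell^+\nu$ has $w_e,w_\mu>0$ and $w_\tau=0$. In this case the system $\pi\ell^+$ has the same four-momentum for both leptons once the kaon and neutrino momenta are given, so the neutrino kinematics does not reveal $\alpha$. The state remains entangled until the flavour of the recoil is registered somewhere. No oscillation of charged leptons [11] is involved.

An apparatus made of ordinary matter conserves $L_e$, $L_\mu$ and $L_\tau$ and has no preferred relative phase between them. We therefore call a measurement *admissible* if its measurement operators commute with the three total lepton flavours of the particles measured. This is the usual form of a superselection rule [12].

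A *$k$-event experiment* processes the events in groups of at most $k$. Any admissible measurement may be made on the recoils and neutrinos of a group. Only classical information passes between groups, and it may be used to choose later settings. We assume ideal flavour identification and count detected neutrinos. Precisely, $N_k$ is the least number of events with which such an experiment can tell $H$ from $H^*$, with error probability at most $1/10$ in either case.

The direct measure of CP violation that we use is
$$\Delta P=P_{e\mu}-P_{\mu e}.\tag{4}$$
In vacuum it equals $P(\bar\nu_\mu\to\bar\nu_e)-P(\nu_\mu\to\nu_e)$, the quantity considered in [8], and
$$\Delta P=16J\sin\frac{\phi_{21}}2\sin\frac{\phi_{31}}2\sin\frac{\phi_{32}}2,\qquad \phi_{jk}=\frac{(m_j^2-m_k^2)L}{2E}.$$
For a symmetric density profile, $H\to H^*$ takes $S$ to $S^T$. Hence $\Delta P$ changes sign exactly, and matter cannot fake it [13].

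For a general profile we need an elementary estimate. Suppose that $i\,d\tilde S/dx=\tilde H(x)\tilde S$ and $\tilde S(0)=1$, with $\tilde H$ Hermitian and $L\|\tilde H(x)\|\le\lambda$. Integrating once and twice gives
$$\|\tilde S-1\|\le\lambda,\qquad \tilde S=1-iK+R,\qquad K=\int_0^L\tilde H\,dx,\qquad \|R\|\le\frac{\lambda^2}2 .\tag{5}$$
In the interaction picture of the matter term we may take $\lambda=\epsilon/2$. Any initial flavour therefore changes with probability at most $\epsilon^2/4$. In this picture $K_{e\mu}=H_{e\mu}I$, $K_{\mu\tau}=H_{\mu\tau}L$ and $K_{\tau e}=H_{\tau e}I^*$, where
$$I=\int_0^Le^{i\chi(x)}dx,\qquad \chi(x)=\int_0^xV(x')\,dx' .$$

The cofactors of the unitary matrix $\tilde S$ are $\tilde S^*_{\beta\alpha}\det\tilde S$. It follows that
$$\Delta P\,\det\tilde S=\tilde S_{\mu e}\tilde S_{e\tau}\tilde S_{\tau\mu}-\tilde S_{e\mu}\tilde S_{\mu\tau}\tilde S_{\tau e}.\tag{6}$$
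Replacing $\tilde S$ by $-iK$ on the right changes it by at most $6\lambda^2\cdot\lambda^2/2$. The result is $2\,{\rm Im}(K_{e\mu}K_{\mu\tau}K_{\tau e})$, whose modulus is at most $2\lambda^3$. Also $|\det\tilde S-1|\le L|{\rm Tr}H|\le\lambda$. Using the standard identity $L^3\,{\rm Im}(H_{e\mu}H_{\mu\tau}H_{\tau e})=J\phi_{21}\phi_{31}\phi_{32}$ [1, 14], we obtain
$$\left|\,\Delta P-2J\phi_{21}\phi_{31}\phi_{32}\,\frac{|I|^2}{L^2}\right|\le\frac5{16}\,\epsilon^4 .\tag{7}$$

Throughout, we let $\epsilon\to0$ with the mixing matrix and the mass splittings fixed, $J\ne0$, and $|I|/L$ bounded away from zero. The last condition is mild: $|I|/L\ge\cos(\chi(L)/2)$ for $\chi(L)<\pi$, and $\chi(L)\approx L/(1900\ {\rm km})$ in rock. Then $|\Delta P|\asymp\epsilon^3$, and $\Delta P$ has the sign of $J$ for either mass ordering.

We now derive the lower bound in (1). Primes will denote quantities computed with $H^*$. Pass to the interaction picture of the matter term together with the diagonal part of $H$. This transformation is the same for $H$ and $H^*$ and conserves flavour, so it can be absorbed in the measurement. Equation (5) now holds with $\lambda=\epsilon$, and
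$$K_{\alpha\alpha}=0,\qquad K'_{\beta\alpha}=e^{-2i\arg H_{\beta\alpha}}K_{\beta\alpha}\quad(\beta\ne\alpha).$$

Call a component of (3) with $\beta\ne\alpha$ a *flip*. It carries one unit of $L_\beta$ and minus one unit of $L_\alpha$. For a group of $n\le k$ events, let $W$ be the unitary operator which multiplies the sector with exactly these total flavours by $e^{-2i\arg H_{\beta\alpha}}$, for each $\beta\neq\alpha$, and leaves all other sectors unchanged. Since $W$ is a function of the conserved charges, it does not affect the statistics of any admissible measurement.

Write the state of one event as $a+b$, where $b$ contains the flips. Then $a-\Psi_0$ and $b+iK\Psi_0$ are both components of $R\Psi_0$, and $WK\Psi_0=K'\Psi_0$. Hence
$$\|b\|,\ \|b'\|\le\epsilon,\qquad\|a-a'\|\le\epsilon^2,\qquad\|Wb-b'\|\le\epsilon^2 .\tag{8}$$

Let $\Phi$ and $\Phi'$ be the product states of the group. We split $W\Phi-\Phi'$ into orthogonal parts according to which events have flipped.

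- The part without flips has norm at most $n\epsilon^2$.
- Each of the $n$ parts with one flip has norm at most $\epsilon^2+(n-1)\epsilon^3$.
- Two or more flips have probability at most $n(n-1)\epsilon^4/2$ in either state. They contribute at most $2n(n-1)\epsilon^4$ to the squared norm.

If $n\epsilon^2\le1$, the Cauchy–Schwarz inequality gives $[1+(n-1)\epsilon]^2\le n[1+(n-1)\epsilon^2]\le2n$. Adding the three contributions, we find
$$\|W\Phi-\Phi'\|^2\le5n^2\epsilon^4 .\tag{9}$$
If $n\epsilon^2>1$ this holds trivially, because the left side is at most 4.

Let $p$ and $p'$ be the outcome distributions, and let $F=\sum\sqrt{pp'}$. For any measurement, $F$ is at least the modulus of the overlap of the two states. So (9) gives $F\ge1-\frac52n^2\epsilon^4$ for one group. Equation (5) also gives $\|\Psi-\Psi'\|\le2\epsilon$ for each event, and therefore $F\ge1-2n\epsilon^2$. Together,
$$F\ge1-\kappa n,\qquad\kappa=\min\left(2\epsilon^2,\tfrac52k\epsilon^4\right).$$
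Conditioning on the outcome of the first group and using induction extends this to a whole adaptive experiment with $N\le1/\kappa$ events:
$$F\ge(1-\kappa n)\big(1-\kappa(N-n)\big)\ge1-\kappa N .$$
On the other hand, a decision with both error probabilities at most $1/10$ requires $F\le2\sqrt{0.1\times0.9}=0.6$. *For every source of the form (3) and every matter profile we thus have*
$$N_k\ge\max\left(\frac1{5\epsilon^2},\ \frac4{25\,k\,\epsilon^4}\right).\tag{10}$$

The proof does not require identical events. Their weights, energies and paths may differ, with $\epsilon$ the largest phase that occurs, because $\arg H_{\beta\alpha}$ is common to all of them. Antineutrinos may be included, since $\bar\nu_\beta\to\bar\nu_\alpha$ carries the same charges and the same factor $H_{\beta\alpha}$ as $\nu_\alpha\to\nu_\beta$. The recoil may also carry the decay point as a quantum label on which $S$ depends, since (5) holds uniformly in that label. In particular, (10) with $k=1$ covers the proposal of [8]. No measurement on the accompanying muon, made one event at a time, improves on $\epsilon^{-4}$.

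For $k=1$, in vacuum and at fixed $L$, the constant is also easy to find. Here $S'=S^T$, so $a=a'$, and each of the six flips is alone in its flavour sector. The tagged counts therefore contain all the accessible information. Each $P_{\alpha\beta}$ with $\alpha\ne\beta$ has a CP-odd part $\pm\Delta P/2$. Even if all CP-even parts are known, the inverse Fisher information per event on $\Delta P$ is
$$\sigma_1^2=4\Big(\sum_{\alpha\ne\beta}\frac{w_\alpha}{P_{\alpha\beta}}\Big)^{-1}\asymp\epsilon^2 .\tag{11}$$

To go below this we need a source with $w_e,w_\mu>0$. We take events with common $E$ and $L$, and sums over recoil flavours in operators run over those with nonzero weight. Let $r^{\alpha\gamma}=|\alpha\rangle\langle\gamma|$ act on the recoil, and let $\Pi^\beta$ project the neutrino on $\nu_\beta$. Put $c_{\mu e}=1$, $c_{e\mu}=-1$ and all other $c_{\beta\alpha}=0$. Tagged counting measures
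$$C=\sum_{\alpha,\beta}\frac{c_{\beta\alpha}}{w_\alpha}\,r^{\alpha\alpha}\Pi^\beta,\qquad\langle C\rangle=\Delta P .\tag{12}$$

By unitarity the recoil alone has density matrix ${\rm diag}(w_\alpha)$, whatever $S$ may be. Its observables have known means, but their fluctuations are correlated with those of $C$ and can be subtracted to reduce the noise. The useful observables are off-diagonal in flavour, so they are not admissible for a single event. The other events can supply the missing phase reference. Define the real numbers
$$t^{\alpha\gamma}_\beta=t^{\gamma\alpha}_\beta=\frac{w_\alpha c_{\beta\gamma}+w_\gamma c_{\beta\alpha}}{w_\alpha+w_\gamma}-\frac{w_\alpha c_{\alpha\gamma}+w_\gamma c_{\gamma\alpha}}{2(w_\alpha+w_\gamma)},\tag{13}$$
and, for two events labelled 1 and 2, the operators
$$g_{12}=C_1-\sum_{\alpha,\gamma,\beta}\frac{t^{\alpha\gamma}_\beta}{w_\alpha w_\gamma}\,\big(r^{\alpha\gamma}\Pi^\beta\big)_1\big(r^{\gamma\alpha}-w_\alpha\delta_{\alpha\gamma}\big)_2,\qquad h_{12}=\frac{g_{12}+g_{21}}2 .\tag{14}$$
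On a group of $k\ge2$ events we measure
$$D=\frac2{k(k-1)}\sum_{m<n}h_{mn}.\tag{15}$$

The operator $D$ is Hermitian and depends on no oscillation parameter. Its only off-diagonal terms exchange the recoils of two events, as in entanglement swapping [15], so it is admissible. It also commutes with every $\Pi^\beta_n$. One may therefore read ordinary neutrino flavour counters first, and then make a joint measurement on the recoils alone. The last bracket in $g_{12}$ has zero mean, so $\langle D\rangle=\Delta P$ exactly, for every unitary $S$.

An average over pairs such as (15) is a quantum U-statistic, and its variance follows from Hoeffding's decomposition [16]. The efficiency of such estimators has been studied in [17]. Here it depends on the choice of the coefficients (13), as we now show.

Averaging $g_{12}$ over event 2 gives $C$. To average over event 1, use $\langle r^{\alpha\gamma}\Pi^\beta\rangle=\sqrt{w_\alpha w_\gamma}\,S^*_{\beta\alpha}S_{\beta\gamma}$ and $t^{\alpha\alpha}_\beta=c_{\beta\alpha}$. The result is $2\Delta P-B$, where
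$$B=\sum_{\alpha,\gamma}\frac{Y_{\alpha\gamma}}{\sqrt{w_\alpha w_\gamma}}\,r^{\gamma\alpha},\qquad Y_{\alpha\gamma}=\sum_\beta t^{\alpha\gamma}_\beta S^*_{\beta\alpha}S_{\beta\gamma},\qquad\langle B\rangle=\Delta P .\tag{16}$$
With $v=(C-B)\Psi$, which is orthogonal to $\Psi$, we then have
$$h_{12}\,\Psi\otimes\Psi=\Delta P\;\Psi\otimes\Psi+\tfrac12(v\otimes\Psi+\Psi\otimes v)+y ,$$
where $y$ is orthogonal to $\Psi$ in each factor. The vector $(D-\Delta P)\Psi^{\otimes k}$ is thus a sum of mutually orthogonal terms. There are $k$ terms containing $v$, with coefficient $1/k$, and $k(k-1)/2$ terms containing $y$, with coefficient $2/[k(k-1)]$. The average of $D$ over $N/k$ groups therefore has variance
$${\rm Var}=\frac1N\left[\|v\|^2+\frac{2\|y\|^2}{k-1}\right].\tag{17}$$

To find $v$, note that
$$c_{\beta\gamma}S_{\beta\gamma}=(SZ)_{\beta\gamma},\qquad Z_{\alpha\gamma}=\sum_\beta c_{\beta\gamma}S^*_{\beta\alpha}S_{\beta\gamma}.$$
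The component of $v$ along $|\gamma\rangle|\nu_\beta\rangle$ is then $[S(Z-Y)]_{\beta\gamma}/\sqrt{w_\gamma}$, where we set $Y_{\alpha\gamma}=0$ if $w_\alpha=0$. The second fraction in (13) drops out of $Y$: it vanishes for $\alpha=\gamma$, and for $\alpha\ne\gamma$ the columns of $S$ are orthogonal. Hence $(Z-Y)_{\alpha\gamma}=w_\gamma\Omega_{\alpha\gamma}$ and
$$v=\sum_{\gamma,\beta}\sqrt{w_\gamma}\,(S\Omega)_{\beta\gamma}\,|\gamma\rangle|\nu_\beta\rangle,\qquad\Omega_{\alpha\gamma}=\frac{\sum_\beta(c_{\beta\gamma}-c_{\beta\alpha})S^*_{\beta\alpha}S_{\beta\gamma}}{w_\alpha+w_\gamma},\tag{18}$$
with $\Omega_{\alpha\alpha}=0$. The matrix $\Omega$ is anti-Hermitian, and
$$\Omega_{e\mu}=\frac{S^*_{\tau e}S_{\tau\mu}}{w_e+w_\mu},\qquad\Omega_{e\tau}=-\frac{S^*_{\mu e}S_{\mu\tau}}{w_e+w_\tau},\qquad\Omega_{\mu\tau}=\frac{S^*_{e\mu}S_{e\tau}}{w_\mu+w_\tau},$$
where the first entry again uses the orthogonality of the columns. Since $\|v\|^2=\sum_{\alpha<\gamma}(w_\alpha+w_\gamma)|\Omega_{\alpha\gamma}|^2$, we arrive at
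$$\sigma_\infty^2\equiv\|v\|^2=\frac{P_{e\tau}P_{\mu\tau}}{w_e+w_\mu}+\frac{P_{e\mu}P_{\tau\mu}}{w_e+w_\tau}+\frac{P_{\mu e}P_{\tau e}}{w_\mu+w_\tau}.\tag{19}$$
This is quadratic in the appearance probabilities, whereas the counting variance (11) scales linearly with them.

No measurement can improve on (19). Consider any estimator that is unbiased for all nearby unitary $S$, so that it presupposes no values of the masses, mixings or matter density. Along the curve $Se^{s\Omega}$, Eq. (18) says that $d\Psi/ds=v$ at $s=0$. With the recoil operator $B$ held fixed, $\langle B\rangle$ is constant along the curve, so ${\rm Re}\langle v|B\Psi\rangle=0$. Therefore
$$\frac{d\,\Delta P}{ds}=2\,{\rm Re}\langle v|C\Psi\rangle=2\,{\rm Re}\langle v|(C-B)\Psi\rangle=2\sigma_\infty^2 .$$
The quantum Fisher information of $N$ events for the parameter $s$ is $4N\|v\|^2$. The quantum Cramér–Rao inequality [18] then gives
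$${\rm Var}\ge\frac{(2\sigma_\infty^2)^2}{4N\sigma_\infty^2}=\frac{\sigma_\infty^2}N$$
when $\sigma_\infty>0$; the bound is trivial otherwise. This use of a projection on the directions in which the state can vary follows [19].

*Thus, at every baseline and for every matter profile, $\sigma_\infty^2/N$ is a lower bound on the variance of any unbiased measurement of $\Delta P$, admissible or not. By (17), the admissible observable $D$ attains it as $k\to\infty$.*

It remains to control $y$, and this is the purpose of the second fraction in (13). It ensures that $t^{\alpha\gamma}_\alpha+t^{\alpha\gamma}_\gamma=0$. Consider a state of two events, neither of which has flipped. The terms of $h_{12}$ that are diagonal in the recoil flavours annihilate it, because $c_{\alpha\alpha}=0$. The term that exchanges recoils $\alpha$ and $\gamma$ acts on it with a coefficient proportional to $t^{\alpha\gamma}_\alpha+t^{\alpha\gamma}_\gamma$, which vanishes. So $h_{12}$ annihilates every such state.

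The probability of at least one flip in two events is at most $\epsilon^2/2$. Hence $\|y\|^2\le\|h_{12}\Psi\otimes\Psi\|^2\le\|h_{12}\|^2\epsilon^2/2$, where $\|h_{12}\|$ depends only on the weights. Each probability in (19) is at most $\epsilon^2/4$, and so
$${\rm Var}\le\frac1N\left[\frac{\epsilon^4}{16}\sum_{\alpha<\gamma}\frac1{w_\alpha+w_\gamma}+\frac{\|h_{12}\|^2\epsilon^2}{k-1}\right].\tag{20}$$

By Chebyshev's inequality, the measured sign is wrong with probability at most ${\rm Var}/\Delta P^2$. By (7) and (20), this is below $1/10$ once $N$ exceeds a constant times $\epsilon^{-2}+\epsilon^{-4}/k$. Groups larger than about $\epsilon^{-2}$ are never needed, so rounding $N$ up to a whole number of groups changes only the constant. For $k=1$ we measure $C$, whose variance per event is at most $P_{e\mu}/w_e+P_{\mu e}/w_\mu=O(\epsilon^2)$. *Together with (10), this proves (1) for every source with fixed $w_e,w_\mu>0$.* The constants depend on the mixing, the ratio of the splittings, the weights and the lower bound on $|I|/L$, but not on $k$ or $\epsilon$.

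The observable is simple for a kaon source with $w_e=w_\mu=1/2$. Let $X=|e\mu\rangle\langle\mu e|+|\mu e\rangle\langle e\mu|$ exchange two recoils. Equation (14) becomes
$$g_{12}=4(r^{ee}\Pi^\mu)_1\,r^{\mu\mu}_2-4(r^{\mu\mu}\Pi^e)_1\,r^{ee}_2-2(\Pi^\mu-\Pi^e)_1X .$$
If the two neutrinos are found as $\nu_e$ and $\nu_\mu$, then $h_{12}$ vanishes. If they have equal flavours, the recoil state is symmetric and $h_{12}$ annihilates it, so these terms may be dropped. Only pairs with exactly one $\nu_\tau$ remain:
$$h_{12}=\begin{cases}2|\mu e\rangle\langle\mu e|-X&\text{for }(\nu_\tau,\nu_\mu),\\[2pt] X-2|e\mu\rangle\langle e\mu|&\text{for }(\nu_\tau,\nu_e),\end{cases}\tag{21}$$
and likewise with the two events interchanged. CP violation is thus read from the interference of $\nu_e\to\nu_\tau$ with $\nu_\mu\to\nu_\tau$, with the phase reference supplied by the abundant $\nu_e$ and $\nu_\mu$ events. Applying (21) to $\Psi\otimes\Psi$ gives $2\|y\|^2=P_{e\tau}+P_{\mu\tau}+O(\epsilon^3)$.

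Perfect coherence of the recoils is not required. Suppose that independent dephasing reduces the $e$–$\mu$ coherence of each recoil by a known factor $\eta>0$. Replacing $X$ by $X/\eta^2$ in (21) keeps the mean equal to $\Delta P$, and (17) still holds with the environment included in $\Psi$. The vector $v$ is now $2(\bar h-\Delta P)\Psi$, where $\bar h$ is the average of $h_{12}$ over one event.

On the $\nu_\tau$ subspace, $\bar h$ has norm $O(\epsilon/\eta)$, and the component of $\Psi$ there has norm $O(\epsilon)$. On the $\nu_e$ and $\nu_\mu$ subspaces, $\bar h$ has norm $O(\epsilon^2/\eta)$, since it involves a product of two $\nu_\tau$ appearance amplitudes. Hence $\|v\|=O(\epsilon^2/\eta)$. Every pair in (21) contains a $\nu_\tau$, so $\|y\|=O(\epsilon/\eta^2)$. The law (1) therefore survives any fixed partial loss of coherence.

To compare with baseline experiments, take the representative values
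$$\sin^2\theta_{12}=0.307,\quad\sin^2\theta_{13}=0.022,\quad\theta_{23}=45^\circ,\quad|\sin\delta|=1,\quad\Delta m_{21}^2/\Delta m_{31}^2=0.03 .$$
In vacuum and to leading order,
$$P_{e\mu}\simeq P_{e\tau}\simeq0.0107\,\epsilon^2,\qquad P_{\mu\tau}\simeq0.229\,\epsilon^2,\qquad|\Delta P|\simeq1.95\times10^{-3}\,\epsilon^3 .$$
The best event-by-event experiment uses a pure $\nu_e$ source and has $\sigma_1^2\simeq0.0213\,\epsilon^2$. The kaon source has $\sigma_\infty^2\simeq0.00755\,\epsilon^4$, and the second term in (17) is negligible for $k\gg32/\epsilon^2$. The signal equals three standard deviations when
$$N\simeq\frac{5.1\times10^4}{\epsilon^4}\quad\text{(event by event)},\qquad N\simeq\frac{1.8\times10^4}{\epsilon^2}\quad\text{(joint)}.\tag{22}$$

For $\Delta m_{31}^2=2.5\times10^{-3}\ {\rm eV}^2$, $E=10$ GeV and $L=1$ km, these numbers are $3\times10^{17}$ and $4.5\times10^{10}$. As long as the flux falls as $1/L^2$, the required exposure is proportional to $NL^2$. It diverges as $1/L^2$ for event-by-event experiments at short baselines. For the joint measurement it stays constant, at a level which the leading-order counting estimate reaches only when $\epsilon$ is of order one.

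These are statements of principle. The scheme needs $\nu_\tau$ identification. It also needs many recoils to be kept at least partly coherent and measured together, and we know of no technology that can do this. We have not included backgrounds or the decay of the stored recoils.

In summary, EPR-like correlations can remove the short-baseline penalty on observing CP violation, but only if the recoils of different decays are measured jointly. The number of events needed falls from order $\epsilon^{-4}$ to order $\epsilon^{-2}$, and Eq. (1) gives the optimal order for every intermediate group size. The observable that achieves this conserves all three lepton flavours, uses ordinary neutrino flavour counters, and attains the quantum limit (19) for large groups. Matter cannot fake its signal for a symmetric profile, and can do so only at order $\epsilon^4$ for any other.
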